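\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{maintheorem}{\sc Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\lL}{\mathscr{L}}
\newcommand{\bL}{\overline{\mathscr{L}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\chain}[1]{\mathit{Ch}_{+}(#1)}
\newcommand{\lmod}[1]{{}_{#1}\mathsf{Mod}}
\newcommand{\lcomod}[1]{{}_{#1}\mathsf{Comod}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

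\begin{document}

\title[Comodules over coendomorphism bialgebroids]{Comodules over coendomorphism bialgebroids: a classification without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to A$ be a morphism of $\Bbbk$-algebras with $A$ finitely generated and projective as a left $R$-module, and let $\lL$ be its coendomorphism bialgebroid. When $\Bbbk$ is a field, we compute the category of left $\lL$-comodules for every such extension, and we classify these categories up to monoidal equivalence by two numerical invariants. The monoidal category of chain complexes occurs in exactly two cases: either $R\to A$ splits on the left and no tensor power of $A/R$ vanishes, or no positive tensor power of $A/R$ is left projective. Over any commutative ring $\Bbbk$, we give necessary and sufficient conditions for the two functors of Ardizzoni, El Kaoutit and Menini, from chain complexes to comodules, to be equivalences. Their faithful flatness condition for complexes of $R$-modules holds precisely when $A/R$ is right faithfully flat, but both equivalences can hold without flatness.
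\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and method.}
B.~Pareigis \cite{Pareigis} realized unbounded complexes of vector spaces as the comodules over a Hopf algebra. D.~Tambara \cite[Theorem 4.4]{Tambara} then proved that, for any algebra $A$ of finite dimension at least two over a field $\Bbbk$, the comodules over the coendomorphism bialgebra of $A$ form a monoidal category equivalent to the category $\chain{\Bbbk}$ of non-negatively graded chain complexes. A Tannakian treatment of Pareigis's example was given by P.~McCrudden \cite{McCrudden}.

The work closest to ours is that of A.~Ardizzoni, L.~El Kaoutit and C.~Menini \cite{AEM}. They start from a morphism of algebras $R\to A$ over a commutative ring $\Bbbk$, with ${}_RA$ finitely generated and projective. Tambara's bialgebra is then replaced by a left $R$-bialgebroid $\lL$ (see also \cite{AEM2}), which has a distinguished quotient coring $\bL$. Tensoring with the normalized Amitsur complex $Q_\bullet$ gives two functors
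\begin{equation}\label{functors}
Q\otimes_B-:\chain{\Bbbk}\longrightarrow\lcomod{\lL},\qquad
Q\otimes_C-:\chain{R}\longrightarrow\lcomod{\bL},
\end{equation}
where $B$ and $C$ are the rings with enough idempotents whose left modules are the chain complexes over $\Bbbk$ and over $R$. By \cite[Theorems A and B]{AEM}, the module $Q_B$ (respectively $Q_C$) is faithfully flat if and only if the corresponding functor is an equivalence \emph{and} the corresponding coring is right flat. Faithful flatness of $Q_C$ is verified in \cite[Theorem C]{AEM} for $A=R[t]/(t^2)$ and for proper extensions of a division algebra which are finite dimensional on both sides. Whether flatness of the coring follows from the equivalence is left open in \cite[\S3.1]{AEM}. We know of no later improvement of these theorems.

Our aim is to decide when the functors \eqref{functors} are equivalences, with no flatness assumption, and, over a field, to find all the $\lL$-comodules when the first one is not. In place of the faithfully flat descent theorem of \cite{EG} we use Beck's theorem, which only requires control of those epimorphisms of complexes that split after tensoring with $Q_\bullet$. Two observations give this control over a field. First, in the degrees where the tensor powers of $A/R$ are not projective, such an epimorphism is surjective on cycles. Second, once a tensor power of $A/R$ is projective, $Q_\bullet$ is split exact from that degree on. There remains at most one degree in which the cohomology of $Q_\bullet$ matters, and it produces exactly one new simple comodule.

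\subsection{Description of the main results.}\label{results}
Let $V$ be the cokernel of $u:R\to A$, and let $V^n$ be its $n$-th tensor power over $R$, with $V^0=R$. For $A\neq0$ we define the \emph{type} of the extension to be the pair $(m,\ell)$, where
$$
\ell=\inf\{n\geq 0\mid A\otimes_RV^n=0\},
$$
where $m=-1$ if $u$ has a left $R$-linear retraction, and where otherwise
$$
m=\inf\{n\geq0\mid V^{n+1}\text{ is a projective left $R$-module}\}.
$$
As usual, $\inf\emptyset=\infty$.

Suppose that $\Bbbk$ is a field. For $m\in\{-1,\infty\}$, let $\cV(m,\ell)$ be the category of chain complexes of vector spaces $X$ with $X_n=0$ for $n\geq\ell$. For $0\leq m<\infty$, let it be the category of diagrams of vector spaces
\begin{equation}\label{diagram}
\cdots\xrightarrow{\ d\ }X_{m+1}\xrightarrow{\ d\ }X_m\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }X_{m-1}\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }X_0
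\end{equation}
with $X_n=0$ for $n\geq\ell$, in which all composites of two consecutive arrows vanish, except possibly $\beta\alpha$. For $m=0$ the diagram ends at $W$. Our first result combines Theorems \ref{description} and \ref{invariants} with Proposition \ref{realization}.

\begin{maintheorem}\label{A}
Let $\Bbbk$ be a field and let $R\to A\neq0$ be any morphism of $\Bbbk$-algebras with ${}_RA$ finitely generated and projective. Let $(m,\ell)$ be its type.
\begin{enumerate}
\item The category $\lcomod{\lL}$ is equivalent to $\cV(m,\ell)$.
\item The functor $Q\otimes_B-$ is a monoidal equivalence if and only if the type is $(-1,\infty)$ or $(\infty,\infty)$. This means that either $u$ splits on the left and no $V^n$ vanishes, or no $V^n$ with $n\geq1$ is left projective.
\item Two such extensions have monoidally equivalent categories of comodules if and only if they have the same type or both are as in $(2)$.
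\item The types which occur are the pairs with $1\leq\ell\leq\infty$ and $-1\leq m\leq\ell$. Each occurs with $R$ and $A$ finite dimensional.
\end{enumerate}
\end{maintheorem}

Tambara's theorem is the case $R=\Bbbk$, $\dim A\geq2$, which has type $(-1,\infty)$.

For the next two results $\Bbbk$ is any commutative ring. Let $E_n$ be the endomorphism ring of the left $R$-module $Q_n=A\otimes_RV^{n-1}$, acting on the right. A ring map $S\to E$ is an \emph{effective descent morphism} if $E\otimes_S-:\lmod{S}\to\lmod{E}$ is comonadic.

\begin{maintheorem}\label{B}
The functor $Q\otimes_B-$ is strong monoidal. It is fully faithful if and only if
\begin{equation}\tag{P}\label{P}
\Bbbk\longrightarrow E_n\ \text{ is a pure monomorphism of $\Bbbk$-modules for every } n\geq1.
\end{equation}
Moreover:
\begin{enumerate}
\item It is an equivalence if and only if \eqref{P} holds and $A\otimes_R-$ reflects isomorphisms of $\lL$-comodules.
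\item If $Q_\bullet$ is pure exact over $\Bbbk$, for instance if $u$ splits on either side, then it is an equivalence if and only if \eqref{P} holds.
\item If $0\leq m<\infty$, then it is not an equivalence.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{C}
For complexes of $R$-modules the following hold.
\begin{enumerate}
\item The functor $Q\otimes_C-$ is an equivalence if and only if $R\to E_n$ is an effective descent morphism for every $n\geq1$.
\item $Q_C$ is flat if and only if $A_R$ is faithfully flat, and $Q_C$ is faithfully flat if and only if $V_R$ is faithfully flat.
\item If $A_R$ is flat, then $Q\otimes_C-$ is an equivalence if and only if $V_R$ is faithfully flat.
\end{enumerate}
\end{maintheorem}

In particular, Tambara's theorem holds over a commutative ring exactly for the finitely generated projective algebras of rank at least two at every prime (Corollary \ref{rank}). Examples \ref{infinite} and \ref{nonflatC} show that each functor in \eqref{functors} can be an equivalence while its coring is not flat. The first example is a four dimensional subalgebra of $M_3(\Bbbk)$.

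The criteria have two limitations. When $\Bbbk$ is not a field, $m=\infty$ and $Q_\bullet$ is not pure exact, we only have Theorem \ref{B}(1), which still refers to comodules. Example \ref{dual} shows that its second condition can neither be dropped nor be tested over residue fields. In Theorem \ref{C}(1) we reduce the question to infinitely many descent problems for ring maps, and Example \ref{nobound} shows that no fixed finite number of them suffices.

\subsection{Notions and notations.}\label{notations}
Throughout, $u:R\to A$ is a morphism of $\Bbbk$-algebras, not necessarily injective, and ${}_RA$ is finitely generated and projective with dual basis $\{e_i,{}^*e_i\}$. We write $\otimes$ for $\otimes_\Bbbk$ and ${}^*M$ for $\Hom_R(M,R)$. For $R$-bimodules, the symbol $\Hom_R$ and the words \emph{projective} and \emph{split} refer to the left module structure unless we say otherwise.

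The bialgebroid $\lL$ is the $R\otimes R^o$-ring generated by the bimodule $A\otimes{}^*A$, on which $R$ acts through $A$ and $R^o$ through ${}^*A$. Write $[a,\varphi]$ for the image of $a\otimes\varphi$, and put $(a\varphi)(b)=\varphi(ba)$. The defining relations and the coring structure are
\begin{equation}\label{relations}
\begin{gathered}
\textstyle\sum_i[a,e_i\varphi]\,[a',{}^*e_i]=[aa',\varphi],\qquad [1,\varphi]=1\otimes\varphi(1)^o,\\
\textstyle\Delta[a,\varphi]=\sum_i[a,{}^*e_i]\otimes_R[e_i,\varphi],\qquad\varepsilon[a,\varphi]=\varphi(a).
\end{gathered}
\end{equation}
Every left comodule is an $R$-bimodule, with
\begin{equation}\label{right}
xr=\varepsilon\big(x_{(-1)}(r\otimes1^o)\big)\,x_{(0)},
\end{equation}
and $\lcomod{\lL}$ is monoidal for $\otimes_R$ with the diagonal coaction \cite{Schauenburg}. The coring $\bL$ is the quotient of $\lL$ by the left ideal generated by the elements $r\otimes1^o-1\otimes r^o$.

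We use the model $Q_0=R$, $Q_{n+1}=A\otimes_RV^n$ of the complex $Q_\bullet$. The tensor $a_0\otimes\bar a_1\otimes\cdots\otimes\bar a_n$ corresponds to the differential form $a_0\partial a_1\cdots\partial a_n$ of \cite[\S2.2]{AEM}. There are exact sequences of bimodules
\begin{equation}\label{basic}
V^n\xrightarrow{\ j_n\ }Q_{n+1}\xrightarrow{\ \pi_{n+1}\ }V^{n+1}\longrightarrow0,\qquad j_n(v)=1\otimes v,
\end{equation}
and the differential is $\partial_n=j_n\pi_n$, with $\pi_0$ the identity. Thus $V^n=Q_n/\partial Q_{n-1}$, and the $n$-th cohomology of $Q_\bullet$ is $H^n=\Ker j_n$.

The letter $S$ stands for $\Bbbk$ or $R$. For a left $S$-module $N$, let $N[n]$ be $N$ placed in degree $n$. For $n\geq1$, let $D^n(N)$ be the complex $N\xrightarrow{=}N$ in degrees $n,n-1$. We put $D^0(N)=N[0]$ and $D^n=D^n(\Bbbk)$. For a cochain complex $P$ of $(R,S)$-bimodules and $X\in\chain{S}$, set
$$
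P\boxtimes_SX=\Big(\bigoplus_{n\geq0}P_n\otimes_SX_n\Big)\Big/\big\langle\partial q\otimes x-q\otimes dx\big\rangle .
$$
Then
\begin{equation}\label{values}
P\boxtimes_SN[n]=(P_n/\partial P_{n-1})\otimes_SN,\qquad P\boxtimes_SD^n(N)=P_n\otimes_SN.
\end{equation}
If $P$ is the direct sum of complexes $I_n\xrightarrow{=}I_n$ in degrees $n,n+1$, then
\begin{equation}\label{discs}
P\boxtimes_SX\cong\bigoplus_nI_n\otimes_SX_n\qquad\text{naturally in }X.
\end{equation}

Let $K_\Bbbk$ and $K_R$ be the two functors \eqref{functors}. The underlying functor of $K_S$ is
$$F_S=Q\boxtimes_S-:\chain{S}\longrightarrow\lmod{R},$$
with right adjoint $G_S=\Hom_R(Q_\bullet,-)$. It takes the exact sequence
\begin{equation}\label{test}
0\longrightarrow N[n]\longrightarrow D^{n+1}(N)\longrightarrow N[n+1]\longrightarrow0
\end{equation}
to the sequence \eqref{basic} tensored with $N$ over $S$.

We rely on the following results of \cite{AEM}, none of which needs flatness.
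\begin{enumerate}
\item[(F1)] $Q_\bullet$ is a complex of left $\lL$-comodules, with coactions induced by those of the tensor powers of $A$, and each ${}_RQ_n$ is finitely generated and projective \cite[\S2.2]{AEM}.
\item[(F2)] With ${}^\vee Q=\bigoplus_n{}^*Q_n$, the canonical maps $Q\otimes_B{}^\vee Q\to\lL$ and $Q\otimes_C{}^\vee Q\to\bL$ are isomorphisms of corings \cite[\S\S2.4, 3.2]{AEM}.
\item[(F3)] $K_\Bbbk$ is lax monoidal \cite[\S3.1]{AEM}. Its structure maps are $R=K_\Bbbk(\Bbbk[0])$ and
$$
\Gamma\big((q\otimes x)\otimes_R(q'\otimes y)\big)=qq'\otimes(x\otimes dy)+q\,\partial q'\otimes(x\otimes y)
$$
for $q,q'$ of positive degree. If $q$ or $q'$ has degree zero, the value is $qq'\otimes(x\otimes y)$.
\end{enumerate}
Since $G_S\cong{}^\vee Q\otimes_R-$, statement (F2) says that $\lL\otimes_R-$ and $\bL\otimes_R-$ are the comonads $F_SG_S$, and that $K_S$ is the comparison functor. Hence \emph{$K_S$ is an equivalence if and only if $F_S$ is comonadic}.

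\section{The complex $Q_\bullet$ and descent}

\subsection{The type of an extension.}
Multiplying the first two tensor factors gives a bimodule retraction of $A\otimes_Rj_n$. This is the classical contraction of the Amitsur complex, and it makes splittings propagate along $Q_\bullet$.

\begin{lemma}\label{propagation}
If $V^{n+1}$ is projective, then $j_{n+1}$ is a split monomorphism. In particular, $V^{n+2}$ is projective.
\end{lemma}

\begin{proof}
Factor $j_n$ as a surjection $s:V^n\to\Img j_n$ followed by the inclusion $i$. By \eqref{basic} and the hypothesis, $i$ splits. Since $A\otimes_Rj_n$ is injective, the map $A\otimes_RH^n\to A\otimes_RV^n$ is zero. As $V$ is a quotient of $A$, the map $V\otimes_RH^n\to V\otimes_RV^n$ is zero too. Hence $V\otimes_Rs$ is bijective, and $V\otimes_Rj_n$ is a split monomorphism.

The two standard descriptions of one-forms (see \cite{CQ}) give a bimodule isomorphism
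$$
\tau:V\otimes_RA\longrightarrow A\otimes_RV,\qquad\bar a\otimes b\longmapsto1\otimes\overline{ab}-a\otimes\bar b,
$$
with inverse $a\otimes\bar b\mapsto\overline{ab}\otimes1-\bar a\otimes b$. Since $\tau(\bar a\otimes1)=1\otimes\bar a$, we have
$$j_{n+1}=(\tau\otimes_RV^n)\circ(V\otimes_Rj_n).$$
So $j_{n+1}$ splits, and its cokernel $V^{n+2}$ is a direct summand of $Q_{n+2}$.
\end{proof}

\begin{proposition}\label{type}
Let $A\neq0$, and let $(m,\ell)$ be the type.
\begin{enumerate}
\item The map $j_n$ is a split monomorphism if and only if $n>m$. For $n\geq1$, the module $V^n$ is projective if and only if $n>m$.
\item If $0\leq m<\infty$, then $H^m\neq0$. If $1\leq m<\infty$, then $H^m$ is not projective.
\item We have $\partial_n\neq0$ if and only if $n<\ell$. Moreover, $\ell\geq1$ and $m\leq\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $j_n$ is a split monomorphism, then $V^n$ and $V^{n+1}$ are projective. Now use Lemma \ref{propagation} and the definition of $m$, noting that $j_0=u$.

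(2) Since $V^{m+1}$ is projective, $\Img j_m$ is a direct summand of $Q_{m+1}$. By (1), $j_m$ is therefore not injective. Also $V^m\cong H^m\oplus\Img j_m$ with $\Img j_m$ projective, so the second claim follows from (1).

(3) The image of $\partial_n$ generates $Q_{n+1}=A\otimes_RV^n$ as a left $A$-module, which gives the first claim. We have $\ell\geq1$ because $A\neq0$. If $\ell$ is finite, then $V^{\ell+1}=0$, so $m\leq\ell$.
\end{proof}

\subsection{Tensoring with $Q_\bullet$.}
We record three properties of the functors $F_S$.

\begin{lemma}\label{strong}
The functor $K_\Bbbk$ is strong monoidal.
\end{lemma}

\begin{proof}
The source and target of $\Gamma$ preserve colimits in each variable. So it suffices to prove that $\Gamma$ is bijective on pairs $(D^n,D^k)$ of projective generators. This is clear if $nk=0$. Otherwise let $x,y$ be the generators of $D^n,D^k$. Then $D^n\otimes D^k\cong D^{n+k-1}\oplus D^{n+k}$, with generators $x\otimes dy$ and $x\otimes y$, and $\Gamma$ becomes
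$$
Q_n\otimes_RQ_k\longrightarrow Q_{n+k-1}\oplus Q_{n+k},\qquad q\otimes q'\longmapsto(qq',\,q\,\partial q').
$$
This map is obtained by applying $Q_n\otimes_A-\otimes_RV^{k-1}$ to the isomorphism of $(A,R)$-bimodules $A\otimes_RA\to A\oplus(A\otimes_RV)$, $b\otimes a\mapsto(ba,b\otimes\bar a)$.
\end{proof}

\begin{lemma}\label{AF}
There is a natural isomorphism of left $R$-modules
$$A\otimes_RF_S(X)\cong\bigoplus_{n\geq0}Q_{n+1}\otimes_SX_n.$$
\end{lemma}

\begin{proof}
The maps $A\otimes_Rj_n$ split as bimodule maps. So $A\otimes_RQ_\bullet$ is the direct sum of the complexes $Q_{n+1}\xrightarrow{=}Q_{n+1}$ in degrees $n,n+1$, and \eqref{discs} applies.
\end{proof}

We call $Q_\bullet$ \emph{pure exact over $S$} if every $j_n$ is a pure monomorphism of right $S$-modules. This holds if $u$ is a pure monomorphism of right $R$-modules, since $j_n=u\otimes_RV^n$. It holds over $\Bbbk$ if $m=-1$, by Proposition \ref{type}. By \eqref{test}, it also holds whenever $F_S$ is exact, which is the situation of \cite{AEM}.

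\begin{lemma}\label{pure}
Suppose that $Q_\bullet$ is pure exact over $S$, and let $f$ be a morphism in $\chain{S}$. Then $F_S(f)$ is injective (respectively zero) if and only if every $V^n\otimes_Sf_n$ is.
\end{lemma}

\begin{proof}
Put $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. By purity, each $j_n^+$ is a split epimorphism of left $S$-modules. Hence the chain complex $Q^+$ is isomorphic to $\prod_nD^{n+1}((V^n)^+)$. Naturally in $X$, we get
$$
F_S(X)^+\cong\Hom_{\chain{S}}(X,Q^+)\cong\prod_n\Hom_S\big(X_n,(V^n)^+\big)\cong\prod_n(V^n\otimes_SX_n)^+ .
$$
A map $g$ of abelian groups is injective (zero) if and only if $g^+$ is surjective (zero).
\end{proof}

\subsection{Comonadic functors.}
We use the following known form of Beck's theorem; compare \cite[Theorem 2.3]{Mes2}.

\begin{lemma}\label{Beck}
Let $F$ be a left adjoint functor between abelian categories. Its comparison functor is fully faithful if and only if $F$ is faithful. Moreover, $F$ is comonadic if and only if it is faithful and satisfies:
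\begin{enumerate}
\item[$(*)$] if $0\to X'\xrightarrow{i}X\xrightarrow{p}X''\to0$ is exact and $F(p)$ is a split epimorphism, then $F(i)$ is a monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S3.3]{BW}, the comparison functor is fully faithful if and only if the unit consists of regular monomorphisms. In an abelian category this means that $F$ is faithful. By the same source, $F$ is comonadic if and only if it reflects isomorphisms and preserves the equalizers of $F$-split pairs.

Let $F$ be comonadic and let $s$ be a section of $F(p)$. The pair $(1,0),(1,p):X\to X\oplus X''$ is $F$-split by means of $(1,-s)$. Its equalizer is $i$, so $F(i)$ is a monomorphism.

Conversely, a faithful $F$ reflects monomorphisms and epimorphisms, hence isomorphisms. Let $h:X\to Y$ be the difference of an $F$-split pair. The splitting provides $t$ with $F(h)\,t\,F(h)=F(h)$. Thus the epimorphisms $FX\to\Img F(h)$ and $FY\to\Coker F(h)=F(\Coker h)$ split. Applying $(*)$ to $\Img h\to Y\to\Coker h$ gives $F(\Img h)=\Img F(h)$. We may then apply $(*)$ to $\Ker h\to X\to\Img h$, which gives $F(\Ker h)=\Ker F(h)$.
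\end{proof}

\begin{remark}\label{composite}
Let $F=F'L$, where $L$ and $F'$ have right adjoints $L^r$ and $G'$. The counit of $L$ induces a morphism of comonads $F'LL^rG'\to F'G'$. It is an isomorphism if that counit is invertible on all objects $G'M$. In this case $F$ and $F'$ have the same comodules, and the comparison functor of $F$ is that of $F'$ composed with $L$.
\end{remark}

\begin{proposition}\label{general}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $S\to E_n$ is an effective descent morphism for every $n\geq1$.
\item[(b)] A morphism $f$ in the target category of $K_S$ is invertible whenever $A\otimes_Rf$ is bijective.
\end{enumerate}
Then $K_S$ is an equivalence if and only if {\rm(a)} and {\rm(b)} hold. If $Q_\bullet$ is pure exact over $S$, then {\rm(a)} suffices.
\end{proposition}

\begin{proof}
We drop the index $S$ from $F$, $G$ and $K$. By (F1), the functors $Q_n\otimes_S-$ and $E_n\otimes_S-$ are obtained from each other by composing with $\Hom_R(Q_n,-)$ and with $Q_n\otimes_{E_n}-$. In $(*)$ the conclusion amounts to split exactness of the image sequence, and additive functors preserve split exactness. So, by Lemma \ref{Beck}, (a) says that $Q_n\otimes_S-:\lmod{S}\to\lmod{R}$ is comonadic for every $n\geq1$.

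Now $Q_n\otimes_S-=F\circ D^n(-)$, and $D^n(-)$ is exact and faithful. Hence (a) holds if $F$ is comonadic.

Assume (a) from now on. By Lemmas \ref{AF} and \ref{Beck}, the functor $A\otimes_RF$ is comonadic. In particular $F$ is faithful, so $K$ is fully faithful. The right adjoint $K^r$ of $K$ sends a comodule $M$ to the equalizer of the canonical pair $GM\rightrightarrows GFGM$. The image of this pair under $F$ has the split equalizer $M$, so its image under $A\otimes_RF$ has the split equalizer $A\otimes_RM$. By Beck's theorem for $A\otimes_RF$, we get a natural isomorphism
$$
A\otimes_RF(K^rM)\cong A\otimes_RM .
$$
Consequently $K^r(f)$ is invertible if and only if $A\otimes_Rf$ is. A fully faithful left adjoint is an equivalence exactly when its right adjoint reflects isomorphisms. Thus $K$ is an equivalence if and only if (b) holds.

Finally, assume also that $Q_\bullet$ is pure exact, and let $i,p$ be as in $(*)$, with $F(p)$ split. By Lemma \ref{AF} each $Q_{n+1}\otimes_Sp_n$ splits, so each $Q_{n+1}\otimes_Si_n$ is injective by (a). Since $j_n\otimes_SX'_n$ is injective, so is $V^n\otimes_Si_n$. By Lemma \ref{pure}, $F(i)$ is injective. Hence $F$ is comonadic.
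\end{proof}

The last lemma of this section explains why non-projectivity helps descent.

\begin{lemma}\label{splitting}
Let $\Bbbk$ be a field, $P$ a cochain complex of projective left $R$-modules, and $p:X\to X''$ an epimorphism in $\chain{\Bbbk}$. Suppose that $P_n/\partial P_{n-1}$ is not projective whenever $n\geq1$ and $X''_n\neq0$. If $P\boxtimes_\Bbbk p$ has an $R$-linear section, then $p$ has a section in $\chain{\Bbbk}$.
\end{lemma}

\begin{proof}
Write $U=P\boxtimes_\Bbbk-$ and $X'=\Ker p$, and let $s$ be a section of $U(p)$. The complex $X''$ is a direct sum of complexes $D^n$ and $\Bbbk[n]$. So it suffices to lift every cycle of $X''$ to a cycle of $X$.

Suppose that a cycle $p(x)$, with $x\in X_n$, has no such lift. Then $n\geq1$ and $dx\notin dX'_n$. Choose a linear form $\lambda$ on $X_{n-1}$ with $\lambda(dX'_n)=0$ and $\lambda(dx)=1$. The pair $(\lambda d,\lambda)$ is a chain map $\phi:X\to D^n$. Let $q:D^n\to\Bbbk[n]$ be the projection. Then $q\phi$ vanishes on $X'$, so $q\phi=\psi p$ for some $\psi:X''\to\Bbbk[n]$. The cycle $p(x)$ defines $\zeta:\Bbbk[n]\to X''$ with $\psi\zeta=1$. Therefore
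$$
U(q)\circ\big(U(\phi)\,s\,U(\zeta)\big)=U(\psi)\,U(p)\,s\,U(\zeta)=1 .
$$
By \eqref{values}, $U(q)$ is the projection $P_n\to P_n/\partial P_{n-1}$. Its target is thus projective, a contradiction.
\end{proof}

\section{Comodules and chain complexes}

\subsection{The classification over a field.}
In this subsection $\Bbbk$ is a field, $A\neq0$, and $(m,\ell)$ is the type. We write $F,G,K$ for $F_\Bbbk,G_\Bbbk,K_\Bbbk$.

For $0\leq m<\infty$, let $\Psi:\cV(m,\infty)\to\chain{\Bbbk}$ be the functor which forgets $W$ and uses $\beta\alpha$ as the missing differential. It has a left adjoint $\Phi$, which inserts $W=X_m/dX_{m+1}$. For $m\in\{-1,\infty\}$, let $\Phi$ be the identity.

Let $T:\cV(m,\infty)\to\cV(m,\ell)$ be the functor which replaces $X_n$ by $0$ for $n\geq\ell$. Thus $TX$ is a subobject of $X$, and $T$ is right adjoint to the inclusion. The functor $T$ is also restriction of diagrams to a full subcategory of the $\Bbbk$-linear indexing category. Hence it has a fully faithful right adjoint, given by right Kan extension.

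\begin{theorem}\label{description}
There is an equivalence $K':\cV(m,\ell)\to\lcomod{\lL}$ with $K'T\Phi\cong K$.
\end{theorem}

\begin{proof}
\emph{The case $m=\infty$.} Here $\ell=\infty$, so $F$ is faithful by Lemma \ref{AF}. None of the modules $V^n=Q_n/\partial Q_{n-1}$, $n\geq1$, is projective. By Lemma \ref{splitting}, every sequence to which $(*)$ applies is already split. So $F$ is comonadic, and we take $K'=K$.

\smallskip
\emph{The case $m=-1$.} All $j_n$ split, so \eqref{discs} and Proposition \ref{type} give
$$F(X)\cong\bigoplus_{n<\ell}\partial Q_n\otimes X_n,$$
where all the modules $\partial Q_n$ that appear are nonzero. Thus $F\cong F'T$, where the restriction $F'$ of $F$ to $\cV(-1,\ell)$ is an exact and faithful left adjoint. Lemma \ref{Beck} and Remark \ref{composite} show that the restriction $K'$ of $K$ is an equivalence.

\smallskip
\emph{The case $0\leq m<\infty$.} Put $Z=\Ker\partial_m$, and $I_n=\partial Q_n$ for $n\geq m$. By Proposition \ref{type}, $I_n=\Ker\partial_{n+1}$ is a direct summand of $Q_{n+1}$. So there are decompositions of left modules
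\begin{equation}\label{decomposition}
Q_m\cong Z\oplus I_m,\qquad Q_n\cong I_{n-1}\oplus I_n\quad(n>m),
\end{equation}
in which $\partial_n$ is the projection onto $I_n$ followed by the inclusion. In particular $\lL\otimes_R-$ preserves the kernel of $\partial_m$, so $Z$ is a subcomodule of $Q_m$. We obtain a diagram of comodules
\begin{equation}\label{extended}
Q_0\longrightarrow\cdots\longrightarrow Q_{m-1}\longrightarrow Z\longrightarrow Q_m\longrightarrow Q_{m+1}\longrightarrow\cdots .
\end{equation}

\emph{Step 1: adding $W$ does not change the comonad.} For $X\in\cV(m,\infty)$, let $\td K(X)$ be the quotient of the comodule $(Z\otimes W)\oplus\bigoplus_nQ_n\otimes X_n$ by the relations
$$
\partial q\otimes x=q\otimes dx,\qquad z\otimes x=z\otimes\alpha x,\qquad\partial q\otimes w=q\otimes\beta w,
$$
one family for each arrow of \eqref{diagram}. Its underlying functor $\td F$ to $\lmod{R}$ has a right adjoint $\td G$, where $\td GM$ is obtained by applying $\Hom_R(-,M)$ to \eqref{extended}. We have $\Psi\td G=G$ and $\td K\Phi\cong K$. By \eqref{decomposition}, the sequence
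$$
\Hom_R(Q_{m+1},M)\longrightarrow\Hom_R(Q_m,M)\longrightarrow\Hom_R(Z,M)\longrightarrow0
$$
is exact. This says that the counit $\Phi\Psi\td GM\to\td GM$ is invertible. By Remark \ref{composite}, the comonad $\td F\td G$ is $\lL\otimes_R-$.

The comparison functor of $\td F$ is $\td K$. Indeed, the two coactions on $\td F(X)$ agree when $X$ is in the image of $\Phi$. They agree for the indecomposable projective object generated at $W$, because $\td F$ takes its inclusion in $\Phi(D^m)$ to the split monomorphism $Z\to Q_m$. Every object is a quotient of a direct sum of objects of these two kinds.

\emph{Step 2: truncation.} By \eqref{decomposition}, the diagram of left modules \eqref{extended} is the direct sum of $Q_0\to\cdots\to Q_{m-1}\to Z\xrightarrow{=}Z\to0$ and of the diagrams $I_n\xrightarrow{=}I_n$. Put
$$
P=(Q_0\to\cdots\to Q_{m-1}\to Z),\qquad X^\flat=(W\to X_{m-1}\to\cdots\to X_0),
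$$
with $Z$ and $W$ in degree $m$. The relation $z\otimes x=z\otimes\alpha x$ eliminates $Z\otimes X_m$, and the relation $z\otimes dx=0$ for $x\in X_{m+1}$ then follows from $\alpha d=0$. Hence there is a natural isomorphism of left modules
\begin{equation}\label{formula}
\td F(X)\cong(P\boxtimes_\Bbbk X^\flat)\oplus\bigoplus_{m\leq n<\ell}I_n\otimes X_n .
\end{equation}
Since $m\leq\ell$, we have $\td F\cong F'T$, where $F'$ is the restriction of $\td F$ to $\cV(m,\ell)$. By Remark \ref{composite}, $F'$ also generates the comonad $\lL\otimes_R-$, and its comparison functor is the restriction $K'$ of $\td K$.

\emph{Step 3: $F'$ is comonadic.} By Proposition \ref{type}, $\partial_n\neq0$ for $n<m$, and $H^m\neq0$. So, as a complex of vector spaces, $P$ has a direct summand $\Bbbk\xrightarrow{=}\Bbbk$ in degrees $n,n+1$ for each $n<m$, and a direct summand $\Bbbk$ in degree $m$. Also $I_n\neq0$ for $m\leq n<\ell$. By \eqref{formula}, each of the spaces $W$ and $X_n$, $n<\ell$, is a natural $\Bbbk$-linear direct summand of $F'(X)$. Thus $F'$ is faithful.

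Let $i,p$ form a short exact sequence in $\cV(m,\ell)$, with $F'(p)$ split. Then $P\boxtimes_\Bbbk p^\flat$ splits. If $m\geq1$, the modules $P_n/\partial P_{n-1}$ for $1\leq n\leq m$ are $V^1,\dots,V^{m-1},H^m$, and none is projective by Proposition \ref{type}. If $m=0$, there are no such modules to consider. In either case $p^\flat$ splits, by Lemma \ref{splitting}. So $P\boxtimes_\Bbbk i^\flat$ is injective. The other summands in \eqref{formula} are exact functors of $X$. Thus $(*)$ holds, and $K'$ is an equivalence.
\end{proof}

We now compare the monoidal structures. The complex $Q_\bullet$ of a product of two extensions is the product of their complexes. Hence, by Proposition \ref{type}, \emph{the type of a product is the componentwise maximum of the types}.

\begin{theorem}\label{invariants}
Two extensions have monoidally equivalent categories of comodules if and only if their types are equal or both belong to $\{(-1,\infty),(\infty,\infty)\}$. The functor $K$ is an equivalence exactly for these last two types.
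\end{theorem}

\begin{proof}
For the types $(-1,\infty)$ and $(\infty,\infty)$, the functor $K$ is a monoidal equivalence by Theorem \ref{description} and Lemma \ref{strong}. Since $K$ is always strong monoidal, the last assertion will follow from the first.

\smallskip
\emph{Equal types.} Let $R\to A$ and $R'\to A'$ have the same type. Their product has this type too; we mark its data with a hat. Let $e=(1,0)\in\hat R$. Take the union of two dual bases as a dual basis of $\hat A$. Then \eqref{relations} shows that the projections $\hat R\to R$, $\hat A\to A$ and ${}^*\hat A\to{}^*A$ define a ring map $\rho:\hat\lL\to\lL$, compatible with comultiplications and counits. So we have a functor
$$
\Pi:\lcomod{\hat\lL}\longrightarrow\lcomod{\lL},\qquad M\longmapsto eM,
$$
where $eM$ has the coaction $x\mapsto\rho(x_{(-1)})\otimes_Rex_{(0)}$.

The element $e\otimes1^o$ commutes with the generators of $\hat\lL$. By \eqref{right}, $xe=ex$ in every comodule $M$. The same formula shows that the right $R$-action on $\Pi(M)$ is the restriction of the right action on $M$. Therefore $e(M\otimes_{\hat R}N)=eM\otimes_ReN$. This identification is colinear because $\rho$ is multiplicative. So $\Pi$ is strong monoidal.

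The functor $\Pi$ preserves colimits and takes $\hat Q_\bullet$ to $Q_\bullet$ and, if $0\leq m<\infty$, $\hat Z$ to $Z$. The construction in Theorem \ref{description} thus gives $\Pi\hat K'\cong K'$. Both $\hat K'$ and $K'$ are equivalences with domain $\cV(m,\ell)$, so $\Pi$ is a monoidal equivalence. The same applies to the second factor.

\smallskip
\emph{Distinct types.} It remains to recover $(m,\ell)$ from the monoidal category when $m\neq\infty$. The simple objects of $\cV(m,\ell)$ correspond to the vertices of the linear quiver defining it, and this quiver is its Ext-quiver. Number the vertices $0,1,2,\dots$ from the right. Any equivalence preserves this numbering. There are $\ell$ vertices if $m=-1$, and $\ell+1$ otherwise. So it suffices to recover $m$.

The unit object is $T\Phi(\Bbbk[0])$. It has length two if $m=0$, and is simple otherwise. This detects $m=0$.

If $1\leq m<\ell$, there is exactly one indecomposable projective object of length three, namely the one generated at $X_m$, which is vertex $m+1$. In all other cases there is none. This detects $m$ when $1\leq m<\ell$.

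We are left with distinguishing the types $(r,r)$ and $(-1,r+1)$, for $1\leq r<\infty$. In both, $A=K(D^1)$ is the indecomposable projective at vertex $1$, and $V^r=K(\Bbbk[r])$ is the simple object at vertex $r$. Their tensor product $A\otimes_RV^r$ is zero for the first type and nonzero for the second.
\end{proof}

\subsection{Chain complexes of $\Bbbk$-modules and $\lL$-comodules.}
We return to an arbitrary commutative ring $\Bbbk$. We need the following version of the Joyal--Tierney theorem, due to Caenepeel, De Groot and Vercruysse \cite{CDV}; see also \cite[Theorem 4.2]{Mes1}. \emph{If $M$ is a finitely generated projective left module over a $\Bbbk$-algebra $R$, then $M\otimes-:\lmod{\Bbbk}\to\lmod{R}$ is comonadic if and only if $\Bbbk\to\End_R(M)$ is pure.}

\begin{proof}[Proof of Theorem \ref{B}]
The functor is strong monoidal by Lemma \ref{strong}. By the result just quoted, \eqref{P} is equivalent to condition (a) of Proposition \ref{general} for $S=\Bbbk$. This proves (1) and (2).

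If \eqref{P} holds, then $F_\Bbbk$ is faithful by Lemma \ref{AF}, so $K_\Bbbk$ is fully faithful by Lemma \ref{Beck}. Conversely, if $F_\Bbbk$ is faithful, then so is each $Q_n\otimes-$, by \eqref{values}. The unit $N\to\Hom_R(Q_n,Q_n\otimes N)\cong E_n\otimes N$ is then injective for every $N$, which is \eqref{P}.

For (3), apply $F_\Bbbk$ to \eqref{test} with $N=\Bbbk$ and $n=m$. By Proposition \ref{type}, $\pi_{m+1}$ splits and $j_m$ is not injective. So $(*)$ fails.
\end{proof}

\begin{remark}
The proof of Proposition \ref{general} shows more. Under \eqref{P} alone, the right adjoint of the fully faithful functor $K_\Bbbk$ inverts exactly the morphisms $f$ for which $A\otimes_Rf$ is bijective. Thus $\chain{\Bbbk}$ is the localization of $\lcomod{\lL}$ at these morphisms.
\end{remark}

\subsection{Chain complexes of $R$-modules and $\bL$-comodules.}
For $S=R$, pure exactness is a consequence of the descent conditions, so no further hypothesis is needed.

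\begin{proof}[Proof of Theorem \ref{C}]
The functor $A\otimes_R-$ is faithful if and only if the unit $N\to A\otimes_RN$ is always injective, that is, if and only if $u$ is right pure. In that case $Q_\bullet$ is pure exact over $R$. If moreover $A_R$ is flat, then so is its quotient $V_R$ by a pure submodule.

(1) Condition (a) of Proposition \ref{general} for $n=1$ implies that $A\otimes_R-$ is faithful. So (a) implies pure exactness, and that proposition gives the claim.

(2) Suppose that $Q_C$ is flat, that is, $F_R$ is exact. Then $A\otimes_R-=F_R\circ D^1(-)$ is exact, and \eqref{test} with $n=0$ shows that $u$ is right pure. So $A_R$ is faithfully flat. Conversely, if $A_R$ is faithfully flat, then $Q_\bullet$ is pure exact and every $V^n$ is right flat. By Lemma \ref{pure}, $F_R$ is exact.

If $F_R$ is exact and faithful, then so is $N\mapsto F_R(N[1])=V\otimes_RN$. Conversely, let $V_R$ be faithfully flat and put $J=\Ker u$. Then $V\otimes_RJ\cong VJ=0$, so $J=0$. As its cokernel is flat, $u$ is right pure. Every $V^n$ is right faithfully flat, so $F_R$ is exact and faithful by Lemma \ref{pure}.

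(3) Let $A_R$ be flat and $K_R$ an equivalence. Then $F_R$ is faithful, hence so are $A\otimes_R-$ and $V\otimes_R-$. By the first paragraph, $V_R$ is flat. The converse follows from (2) and Lemma \ref{Beck}.
\end{proof}

\begin{corollary}\label{rank}
Let $R=\Bbbk$ be a commutative ring and $A$ a finitely generated projective $\Bbbk$-algebra. Then $Q\otimes_B-:\chain{\Bbbk}\to\lcomod{\lL}$ is a monoidal equivalence if and only if $A$ has rank at least two at every prime ideal.
\end{corollary}

\begin{proof}
Here $B=C$ and $\lL=\bL$. By Theorem \ref{C}(3) and Lemma \ref{strong}, the condition is that $V$ be faithfully flat. The fibre of $V$ at a prime is nonzero exactly when $A$ has rank at least two there. If this happens at all primes, then $A$ is faithfully flat, so $V$ is flat with nonzero fibres.
\end{proof}

\subsection{The examples.}
In this subsection $k$ is a field, and $\Bbbk=k$ except in Example \ref{dual}.

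\begin{example}[An equivalence with $\lL$ not flat]\label{infinite}
Let
$$
R=\left\{\begin{pmatrix}a&0&0\\ b&a&0\\ c&0&d\end{pmatrix}\right\}\subset A=M_3(k),
$$
and let $P=k^3$, with standard basis $v_1,v_2,v_3$. Then ${}_RR\cong P\oplus kv_3$ and ${}_RA\cong P^3$, so ${}_RA$ is projective.

Let $N$ be a finite dimensional left $R$-module such that $\Hom_R(N,P)$ is one dimensional, spanned by $f$. Since $\Hom_A(A\otimes_RN,P)=\Hom_R(N,P)$ and $P$ is the only simple $A$-module, the map $N\to A\otimes_RN$ can be identified with $f$. So $V\otimes_RN\cong\Coker f$.

The space $\Hom_R(kv_3,P)$ is spanned by the inclusion. The space $\End_R(P)$ is spanned by the identity and by the map $\nu$ with $\nu(v_1)=v_2$ and $\nu(v_2)=\nu(v_3)=0$. So $\Hom_R(P/kv_i,P)$ is spanned by the map induced by $\nu$, for $i=2,3$. It follows that
$$
V\otimes_Rkv_3\cong P/kv_3,\qquad V^n\otimes_Rkv_3\cong P/kv_2\quad(n\geq2).
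$$
These are proper nonzero quotients of the indecomposable module $P$, so they are not projective. They are direct summands of the left modules $V^n$. Hence the type is $(\infty,\infty)$, and $Q\otimes_B-$ is a monoidal equivalence.

On the other hand, $j_1\otimes_Rkv_3$ is the map $P/kv_3\to P$ induced by $\nu$, which is not injective. So $H^1\neq0$, and $Q_B$ is not flat, by \eqref{test}. By \cite[Theorem A]{AEM}, the coring $\lL$ is not right flat either.
\end{example}

\begin{proposition}\label{realization}
Every pair $(m,\ell)$ with $1\leq\ell\leq\infty$ and $-1\leq m\leq\ell$ is the type of a morphism of finite dimensional $k$-algebras.
\end{proposition}

\begin{proof}
By taking products, it suffices to realize $(-1,\ell)$ for all $\ell$, the type $(0,1)$, and $(r,r)$ for $1\leq r\leq\infty$.

The diagonal $k\to k\times k$ has type $(-1,\infty)$, and a projection $k\times k\to k$ has type $(0,1)$. For finite $\ell$, let $R=k^\ell$, let $V$ be the bimodule spanned by the arrows of a linearly oriented quiver with $\ell$ vertices, and let $A=R\oplus V$ be the square zero extension. Then $V^{\ell-1}\neq0=V^\ell$, so the type is $(-1,\ell)$. Example \ref{infinite} has type $(\infty,\infty)$.

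For $1\leq r<\infty$, let $R$ be the path algebra of a linearly oriented quiver with $r+1$ vertices, modulo the square of its radical. Number its simple modules $L_0,\dots,L_r$ so that, for $i\geq1$, the projective cover $P_i$ of $L_i$ has socle and radical $L_{i-1}$. Put $A=\prod_{i=1}^r\End_k(P_i)$, so that ${}_RA\cong\bigoplus_iP_i^2$. The simple $A$-module $P_j$ occurs in $A\otimes_RL_i$ with multiplicity $\dim\Hom_R(L_i,P_j)$. Hence $A\otimes_RL_r=0$, while for $i<r$ we have $A\otimes_RL_i\cong P_{i+1}$ and $V\otimes_RL_i\cong L_{i+1}$.

Thus $V^r\neq0$, whereas the right exact functor $A\otimes_RV^r\otimes_R-$ kills every simple module, so that $A\otimes_RV^r=0$. Therefore $\ell=r$ and $j_r$ is not injective. By Proposition \ref{type}, the type is $(r,r)$.
\end{proof}

Together with Proposition \ref{type}(3), this completes the proof of Theorem \ref{A}.

\begin{example}[Purity and residue fields do not suffice]\label{dual}
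Let $\Bbbk=k[\epsilon]/(\epsilon^2)$. Take the product of three extensions: the diagonal $\Bbbk\to\Bbbk\times\Bbbk$, the extension of Example \ref{infinite} with $\epsilon$ acting as zero, and $\Bbbk\to0$. The first factor ensures \eqref{P}. The second ensures that the reduction modulo $\epsilon$ has type $(\infty,\infty)$, so that it gives an equivalence over $k$.

Let $X$ be the complex $\Bbbk\xrightarrow{\epsilon}\Bbbk$ in degrees $1,0$, and consider
$$0\longrightarrow\Bbbk[0]\xrightarrow{\ i\ }X\xrightarrow{\ p\ }\Bbbk[1]\longrightarrow0.$$
The map $F_\Bbbk(p)$ splits on the first factor by \eqref{discs}, and on the second because $p$ splits modulo $\epsilon$. On the third factor $F_\Bbbk$ is the homology functor $H_0$. There $F_\Bbbk(p)$ has target zero, while $F_\Bbbk(i)$ is the projection $\Bbbk\to k$. So $(*)$ fails, and $Q\otimes_B-$ is fully faithful but not an equivalence.
\end{example}

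\begin{example}[An equivalence with $\bL$ not flat]\label{nonflatC}
Let $R=k[x]/(x^2)$, and let $U$ be the left module $R$ with $x$ acting as zero on the right. Let $A=R\oplus V$ be the square zero extension by $V=R\oplus U$. Each $Q_n\cong V^{n-1}\oplus V^n$ has $R$ as a bimodule direct summand. Hence $Q_n\otimes_R-$ is faithful and reflects split epimorphisms, so it is comonadic. By Theorem \ref{C}, $Q\otimes_C-$ is an equivalence, and $Q_C$ is not flat because $A_R$ is not. By \cite[Theorem B]{AEM}, the coring $\bL$ is not right flat.
\end{example}

\begin{example}[No bound on $n$ in Theorem \ref{C}]\label{nobound}
Fix $r\geq1$, and put $\Lambda=k[x,y]/(x,y)^2$. Let $R=R_0\times\cdots\times R_{r+1}$, where
$$R_0=k[x]/(x^2)\subset\Lambda,\qquad R_1=\cdots=R_r=\Lambda,\qquad R_{r+1}=k.$$
Let $V$ be the bimodule for which
$$
V\otimes_R(M_0,\dots,M_{r+1})=(0,\ \Lambda\otimes_{R_0}M_0,\ M_1,\ \dots,\ M_{r-1},\ M_r\oplus M_{r+1}).
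$$
It is finitely generated and projective on the left. Let $A=R\oplus V$ be the square zero extension, so that $Q_n\cong V^{n-1}\oplus V^n$.

The conditions of Lemma \ref{Beck} for $Q_n\otimes_R-$ can be tested on each category $\lmod{R_i}$ separately. For $i\geq1$ this functor is exact and faithful. For $i=0$, note that $\Lambda\cong R_0\oplus k$ as an $R_0$-module. If $n\leq r$, then $Q_n\otimes_RM_0$ has the $\Lambda$-module $\Lambda\otimes_{R_0}M_0$ as a natural direct summand. So the functor is faithful and reflects split epimorphisms. If $n=r+2$, then $Q_n\otimes_RM_0$ is $(\Lambda\otimes_{R_0}M_0)^2$, regarded as a module over $R_{r+1}=k$. Now every epimorphism becomes split, but the functor is not exact, so $(*)$ fails.

Hence $R\to E_n$ is an effective descent morphism for $1\leq n\leq r$, but $Q\otimes_C-$ is not an equivalence.
\end{example}

\end{document}
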